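\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\Cst}{\mathcal C}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\dd}{\mathrm d}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}

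\title[Hilbert's septic and smooth superpositions]
{Hilbert's septic has no smooth Kolmogorov--Arnold representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert's thirteenth problem, superpositions of functions,
Kolmogorov--Arnold theorem, differential fields, first integrals}
\subjclass[2020]{Primary 26B40; Secondary 12H05, 12F10}

\begin{document}

\begin{abstract}
We prove that a root of Hilbert's equation of degree seven is not, on any
open set, a Kolmogorov or Arnold sum with smooth inner functions, whatever
the number of terms. We also obtain a two-layer lower bound for the general
equation of degree $n$, and show that smooth superpositions of functions of
fewer variables cannot be reduced to any fixed depth.
\end{abstract}

\maketitle

\section{Introduction}

The study of \emph{superpositions} of functions grew out of nomography, the
art of solving equations with charts. A chart evaluates a function of two
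variables, and a chain of charts evaluates a composition of such functions.
After Tschirnhaus transformations, every algebraic equation of degree at
most six can be solved in this way. In degree seven the same
transformations lead to
\begin{equation}
\label{eq:septic}
   f^7+x_3f^3+x_2f^2+x_1f+1=0.
\end{equation}
In his thirteenth problem \cite{Hilbert1902}, Hilbert conjectured that the
root $f(x_1,x_2,x_3)$ is not a finite superposition of continuous functions
of two variables. The conjecture was disproved in 1957. Arnold
\cite{Arnold1957} showed that every continuous function on a cube in $\R^3$
can be written as
\begin{equation}
\label{eq:arnold}
   \sum_{j=1}^{9}h_j\bigl(\varphi_j(x_1,x_2),\,x_3\bigr),
\end{equation}
and Kolmogorov \cite{Kolmogorov1957} obtained the more special form
\begin{equation}
\label{eq:kolmogorov}
   \sum_{j=1}^{7}h_j\bigl(\varphi_{j1}(x_1)+\varphi_{j2}(x_2)
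   +\varphi_{j3}(x_3)\bigr).
\end{equation}
Here the \emph{outer} functions $h$ and the \emph{inner} functions
$\varphi$ are continuous. The inner functions can even be taken Lipschitz
\cite{Fridman1967}. Since the root of \eqref{eq:septic} is algebraic, it is
natural to ask whether it admits such a representation with smooth inner
functions, at least on a small open set and with more terms. Throughout the
paper, \emph{smooth} means $C^\infty$.

Several obstructions to smooth representations are known; see Vitushkin's
survey \cite{Vitushkin2004}. Hilbert observed that some analytic functions
of three variables are not superpositions of analytic functions of two.
Ostrowski \cite{Ostrowski1920} gave an explicit example of the analogous
phenomenon in two variables, using a function which satisfies no algebraic
differential equation. Vitushkin and Henkin \cite{VitushkinHenkin1967}
proved that, once $C^1$ inner functions have been fixed, some analytic
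function is not of the form \eqref{eq:kolmogorov}; that function depends on
the inner functions. For a formula of fixed shape, one can eliminate the
unknown functions and obtain a differential equation. This method is used
by P\'olya and Szeg\H{o} \cite[Part~II, Problem~119a]{PolyaSzego} and
underlies Beloshapka's theory of analytic complexity
\cite{Beloshapka2007,Beloshapka2026}. However, every polynomial is a sum of
terms as in \eqref{eq:arnold}, so no differential equation survives when
the number of terms is left free.

For algebraic functions, the known obstructions concern formulas which are
themselves algebraic. The theorems of Arnold \cite{Arnold1970}, Khovanskii
\cite{Khovanskii1970} and Lin \cite{Lin1976} deal with entire algebraic
functions and do not allow division. The theory of essential dimension
\cite{BuhlerReichstein1997} deals with a single algebraic function of
rational arguments. Without such restrictions the algebraic form of
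Hilbert's problem is open, and no algebraic function is known to require
functions of more than one variable
\cite{FarbWolfson2019,EdensReichstein2025}.

We answer the question above for Hilbert's equation, in a class of formulas
which contains both \eqref{eq:arnold} and \eqref{eq:kolmogorov}. By a
\emph{binary term} we mean a function
\[
   h\bigl(\varphi(x_i,x_j),\,\psi(x_k,x_l)\bigr),
   \qquad i,j,k,l\in\{1,2,3\},
\]
with smooth inner functions $\varphi$ and $\psi$. Different terms may use
different pairs of coefficients.

\begin{theorem}
\label{thm:main}
Let $f$ be a smooth solution of \eqref{eq:septic} on a nonempty open subset
of $\R^3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $f$ is not a finite sum of binary terms with continuous
outer functions.
\item The function $f$ cannot be obtained from finitely many binary terms
with smooth outer functions by arithmetic operations, radicals, and roots
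of equations of degree at most six.
\end{enumerate}
\end{theorem}

The open set may be arbitrarily small and far from the branch locus of $f$.
The functions in the formula need not be analytic, so no analytic
continuation is available.

For the general equation
\begin{equation}
\label{eq:general}
   f^n+x_1f^{n-1}+\cdots+x_n=0,
\end{equation}
the same method allows functions of more variables, and also arithmetic
operations between the two layers.

\begin{theorem}
\label{thm:general}
Let $d\geq1$ and $n\geq\max(5,2d+2)$. Consider functions
$h(v_1,\ldots,v_d)$, where $h$ is smooth and each $v_i$ is a rational
expression in smooth functions, each depending on at most $d$ of the
coefficients. No smooth solution of \eqref{eq:general} on a nonempty open
subset of $\R^n$ can be obtained from finitely many such functions by
arithmetic operations and radicals.
\end{theorem}

For algebraic outer functions of rational arguments, the bound
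$d\geq\lfloor n/2\rfloor$ is due to Buhler and Reichstein
\cite{BuhlerReichstein1997}. In that setting it can be raised by one for
odd $n\geq7$ \cite{Duncan2010}.

Kolmogorov's theorem also says that every continuous superposition can be
rewritten with two layers. Our last result shows that no number of layers
has this property for smooth superpositions. Fix $n\geq2$. A function of
$n$ variables has \emph{depth} zero if it is analytic and algebraic. It has
depth at most $r+1$ if it is of the form
\[
   A\bigl(h_1(v^1),\ldots,h_m(v^m)\bigr),
\]
where $m$ is arbitrary, $A$ is analytic and algebraic, the $h_j$ are smooth
functions of $n-1$ variables, and the entries of the tuples $v^j$ have
depth at most $r$. Define functions $w_{r,l}$ on $(1,\infty)^n$, for
$1\leq l\leq n$, by
\begin{equation}
\label{eq:iterates}
   w_{0,l}=x_l,\qquad
   w_{r+1,l}=1+(\log w_{r,l})^2+\sum_{j=1}^n(\log w_{r,j})^2.
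\end{equation}
Thus $w_{r,l}$ is built with $r$ layers of logarithms.

\begin{theorem}
\label{thm:depth}
For every $r\geq0$, there is no nonempty open set on which $w_{r+1,1}$ has
depth at most $r$.
\end{theorem}

For functions of one variable and addition, the role of depth in smooth
representations was raised in \cite{Liu2024}. All three theorems hold, with
the same proofs, for holomorphic functions on open subsets of $\C^n$.

We do not prove the smooth form of Hilbert's conjecture for superpositions
of arbitrary depth, which would imply its algebraic form for
\eqref{eq:septic}. Theorem~\ref{thm:main} concerns two layers; see
Remark~\ref{rmk:limit}. Our arguments also do not cover inner functions
which are only of class $C^1$.

\subsection*{Structure of the paper}
Section~\ref{sec:fields} sets up the fields of first integrals attached to
the terms of a formula. Section~\ref{sec:formal} places smooth
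superpositions inside these fields by taking Taylor series, and removes the
smoothness assumption on the outer functions of a sum. The proofs then rest
on two facts. First, if no single term of a layer destroys an alternating
Galois group, then the whole layer does not
(Section~\ref{sec:one-term}). This makes the number of terms irrelevant.
Second, first integrals do not ramify along subvarieties to which their
foliation is transverse (Section~\ref{sec:transverse}).
Theorems~\ref{thm:general} and~\ref{thm:depth} are deduced in
Sections~\ref{sec:general} and~\ref{sec:depth}. In
Section~\ref{sec:discriminant} we show that the foliation of a binary term
cannot be tangent to the discriminant of \eqref{eq:septic}, and
Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from this.

\section{Differential fields and first integrals}
\label{sec:fields}

The material in this section is standard differential algebra; see
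\cite{Kolchin1973}.

\subsection{A universal field}

Our differential fields have characteristic zero and carry $n$ commuting
derivations $\partial_1,\ldots,\partial_n$. We write
$\dd g=(\partial_1g,\ldots,\partial_ng)$. A \emph{vector field over} a
subring $R$ is a derivation $\sum_ia_i\partial_i$ with $a_i\in R$.

The theory of differentially closed fields with $n$ commuting derivations
is $\omega$-stable and eliminates quantifiers \cite{McGrail2000}. Hence it
has a saturated model $\U$ of cardinality $\lambda=(2^{\aleph_0})^+$. Call
a field \emph{small} if its cardinality is less than $\lambda$. We use only
the following properties. The field $\U$ is algebraically closed, and every
small differential field embeds in it. If $A\subset A_1$ are small
differential fields, then every differential embedding $A\to\U$ extends to
$A_1$.

\begin{convention}
\label{conv:universal}
Once a point $p\in\R^n$ has been chosen, we embed the fraction field of
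$\C[[x-p]]$, with $\partial_i=\partial/\partial x_i$, in $\U$. Composita
and algebraic closures of subfields are taken in $\U$. If $P$ is a
polynomial with simple roots and coefficients in $K\subset\U$, we regard
its Galois group $\Gal(P/K)$ as a group of permutations of its roots in
$\U$. Thus $\Gal(P/K')\subset\Gal(P/K)$ whenever $K\subset K'$.
\end{convention}

\subsection{Fields of first integrals}

\begin{definition}
For a tuple $v=(v_1,\ldots,v_d)$ in $\U$, set
\[
   \U_v=\Bigl\{c\in\U\;\Big|\;\dd c\in\sum_{k}\U\,\dd v_k\Bigr\}.
\]
For a subfield $K\subset\U$, set $K_v=K\cap\U_v$.
\end{definition}

Let $K$ be a differential subfield containing the entries of $v$. By linear
algebra, $\U_v$ is the common kernel of the vector fields over $K$ which
annihilate $v$. In particular, $\U_v$ is an algebraically closed field. We
think of it as the field of all functions of $v$.

\begin{lemma}
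\label{lem:first-integrals}
Let $v$ be a tuple in a differential subfield $K\subset\U$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The fields $K$ and $\U_v$ are linearly disjoint over $K_v$.
\item For $c\in\U_v$ we can write $\dd c=\sum_kc_k\,\dd v_k$ with
$c_k\in\U_v$, and with $c_k\in K_v$ if $c\in K_v$. In particular, $K\U_v$
is a differential field.
\item The algebraic closure of $K$ in $K\U_v$ is $K\overline{K_v}$. It is
Galois over $K$, with group $\Gal(\overline{K_v}/K_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ range over the vector fields over $K$ annihilating $v$.

Suppose that some elements $c_i\in\U_v$ are linearly independent over $K_v$
but not over $K$. Take a shortest relation $\sum_ia_ic_i=0$ over $K$, with
$a_1=1$. Applying $X$ gives a shorter relation, so $X(a_i)=0$ for all $i$
and all $X$. Then $a_i\in K_v$, a contradiction. This proves (i).

For (ii), we may discard entries of $v$ until the $\dd v_k$ are linearly
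independent. The $c_k$ are then unique, and lie in $K$ if $c$ does. Since
$X$ annihilates $c$ and $v$, we have
\[
   [X,\partial_i](c)=X(\partial_ic)
   =\sum_kX(c_k)\,\partial_iv_k+\sum_kc_k\,[X,\partial_i](v_k).
\]
The last sum equals $[X,\partial_i](c)$. Hence
$\sum_kX(c_k)\,\dd v_k=0$, and $X(c_k)=0$.

By (i), the fields $K\overline{K_v}$ and $\U_v$ are linearly disjoint over
the algebraically closed field $\overline{K_v}$. Therefore $K\U_v$ is a
regular extension of $K\overline{K_v}$. Moreover
$K\overline{K_v}\simeq K\otimes_{K_v}\overline{K_v}$, which gives the
Galois group in (iii).
\end{proof}

\begin{corollary}
\label{cor:galois}
Let $K$ and $v$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P\in K[T]$ has simple roots, then $\Gal(P/K\U_v)$ is a normal
subgroup of $\Gal(P/K)$.
\item If $g\in K^*$ is a square in $K\U_v$, then $g=e^2c$ with $e\in K^*$
and $c\in K_v^*$.
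\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:first-integrals}(iii), the splitting field of $P$ meets
$K\U_v$ in a Galois extension of $K$. This is (i). By the same lemma,
$K(\sqrt g)=K(\sqrt c)$ for some $c\in K_v^*$, which gives (ii).
\end{proof}

\section{From smooth superpositions to formal ones}
\label{sec:formal}

\subsection{Taylor series}

Write $\hat g$ for the Taylor series at $p$ of a smooth complex-valued
function $g$. The map $g\mapsto\hat g$ is a homomorphism of differential
rings. If $v$ is a smooth map to $\R^d$ and $h$ is smooth, the chain rule
gives
\begin{equation}
\label{eq:chain}
   \widehat{h(v)}\in\U_{\hat v}.
\end{equation}

\begin{definition}
\label{def:obtained}
We say that $f$ is \emph{obtained} from a set of smooth functions \emph{by
arithmetic operations and radicals} if it is the last member of a finite
sequence of smooth functions, each of which is a member of the set, a
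constant, a sum or product of earlier members, the reciprocal of a nowhere
vanishing earlier member, or a root of $T^q-g$ with $g$ an earlier member.
When roots of equations of degree at most six are allowed, a member may
also be a root of a monic polynomial of such degree whose coefficients are
earlier members.
\end{definition}

\begin{lemma}
\label{lem:last-step}
Let $P\in\C[x][T]$ be monic of degree $N\geq5$ with nonzero discriminant.
Let $M\subset\U$ be a field containing $\C(x)$ such that
$\Gal(P/M)\supset A_N$. Then no smooth root of $P$ near $p$ is obtained by
arithmetic operations and radicals from functions whose Taylor series lie
in $M$. If $N\geq7$, roots of equations of degree at most six may also be
allowed.
\end{lemma}

\begin{proof}
The Taylor series of a function so obtained lies in a tower of Galois
extensions of $M$ whose groups are cyclic or, in the second case, subgroups
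of $S_6$. The simple group $A_N$ is not a subquotient of any of these
groups. Hence the Galois group of $P$ contains $A_N$ at every stage of the
tower, and $P$ has no root there.
\end{proof}

\subsection{Continuous outer functions}

In a sum, the outer functions need no derivatives.

\begin{proposition}
\label{prop:continuous}
Let $f$ be a smooth function on a nonempty open set $\Omega\subset\R^n$.
Suppose that $f=\sum_{j=1}^mh_j(v^j)$, where the maps $v^j$ are smooth and
the functions $h_j$ are continuous. Then there is a point $p\in\Omega$ at
which
\[
   \hat f\in\U_{\hat v^1}+\cdots+\U_{\hat v^m}.
\]
\end{proposition}

\begin{proof}
After shrinking $\Omega$, each $v^j$ has constant rank, and the kernel of
its differential has a frame of smooth vector fields $X_{jk}$. The
continuous function $u_j=h_j(v^j)$ is constant along their trajectories.
Thus $u=(u_1,\ldots,u_m)$ is a distributional solution of the linear system
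\[
   X_{jk}(u_j)=0,\qquad u_1+\cdots+u_m=f.
\]
Write this system as $Du=g$. Both $g$ and the coefficients of $D$ are
smooth.

Let $j^q$ denote the vector of derivatives of order at most $q$. There is a
smooth matrix-valued function $D_q$ such that $j^q\circ D=D_q\,j^{q+1}$.
Its rank is locally constant on a dense open set $\Omega_q$. Near a point
of $\Omega_q$, the left kernel of $D_q$ is a smooth vector bundle. If
$\ell$ is a smooth section of this bundle, the differential operator
$\Lambda=\ell\,j^q$ satisfies $\Lambda D=0$, and therefore
$\Lambda g=\Lambda Du=0$. It follows that $j^qg$ lies in the image of $D_q$
at every point of $\Omega_q$.

By Baire's theorem we may choose $p\in\bigcap_q\Omega_q$. The solution sets
of the equations $D_q(p)\xi=j^qg(p)$ form an inverse system of nonempty
finite-dimensional affine spaces. The images of the later spaces in any
given one stabilize, so the inverse limit is nonempty. An element of it is
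a tuple of formal series $\tilde u_j$ with
$\hat X_{jk}(\tilde u_j)=0$ and $\sum_j\tilde u_j=\hat f$. Since $v^j$ has
constant rank, the $\hat X_{jk}$ span the vector fields annihilating
$\hat v^j$. Hence $\tilde u_j\in\U_{\hat v^j}$.
\end{proof}

From now on we omit the hats.

\section{Reduction to a single term}
\label{sec:one-term}

We show that the terms of one layer can be examined one at a time. For
linear relations among first integrals, the corresponding statement is that
a simple factor of the differential module generated by one term occurs in
the module of a single other term \cite[Lemma~8.1]{FazoliPereira2026}. Our
terms are combined nonlinearly, so we work with automorphism groups in
place of modules.

The first lemma is an instance of the lifting of automorphisms over a
stably embedded set; compare \cite[Appendix]{ChatzidakisHrushovski1999}.

\begin{lemma}
\label{lem:lifting}
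Let $K\subset\U$ be a small differential field, let $v$ be a tuple in $K$,
and let $P\in K[T]$ have simple roots. Every element of $\Gal(P/K\U_v)$ is
induced by a differential automorphism of $\U$ which is the identity on
$K\U_v$.
\end{lemma}

\begin{proof}
Consider differential $K$-isomorphisms $\sigma:A\to A'$ between small
differential subfields of $\U$ containing $K$. They satisfy
$\sigma(A_v)=A'_v$. Call $\sigma$ \emph{admissible} if it is the identity
on $A_v$. In this case $A'_v=A_v$, and $\sigma^{-1}$ is admissible too.

Let $L$ be the splitting field of $P$ over $K$. Derivations extend uniquely
to algebraic extensions, so every $K$-automorphism of $L$ is differential.
An element of $\Gal(P/K\U_v)$ fixes $L\cap K\U_v\supset L_v$, and is
therefore an admissible automorphism of $L$.

Let $\sigma:A\to A'$ be admissible, and let $A_1$ be the differential field
generated by $A$ and one more element of $\U$. Set $C=(A_1)_v$. By
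Lemma~\ref{lem:first-integrals}(i), both $A$ and $A'$ are linearly disjoint
from $C$ over $A_v$. Hence $\sigma$ extends to a field isomorphism
$AC\to A'C$ which is the identity on $C$. By
Lemma~\ref{lem:first-integrals}(ii), applied to $A_1$, we have
$\partial_iC\subset KC$. Thus $AC$ and $A'C$ are differential fields, and
the isomorphism is differential. Extend it to a differential embedding
$A_1\to\U$. This embedding fixes $C$, so it is admissible.

We can therefore add any element of $\U$ to the domain or to the image of
an admissible map. A back-and-forth construction of length $\lambda$ gives
the required automorphism.
\end{proof}

The commutator argument in the next proof is the one used in Ribet's lemma
on subgroups of products \cite[Lemma~5.2.2]{Ribet1976}.

\begin{proposition}
\label{prop:one-term}
Let $K\subset\U$ be a small differential field, let $v^1,\ldots,v^m$ be
tuples in $K$, and let $P\in K[T]$ have simple roots. Let $S$ be a perfect
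group contained in $\Gal(P/K\U_{v^j})$ for every $j$. Then
\[
   S\subset\Gal\bigl(P/K\U_{v^1}\cdots\U_{v^m}\bigr).
\]
\end{proposition}

\begin{proof}
Let $G$ be the group of differential $K$-automorphisms of $\U$, and let
$\rho:G\to\Gal(P/K)$ be its action on the roots. Since $v^j$ lies in $K$,
the group $G$ preserves $\U_{v^j}$. Hence the subgroup $N_j$ fixing
$\U_{v^j}$ pointwise is normal in $G$. By Lemma~\ref{lem:lifting},
$\rho(N_j)\supset S$.

If $N$ and $N'$ are normal subgroups of $G$ whose images contain $S$, then
\[
   \rho(N\cap N')\supset\rho([N,N'])\supset[S,S]=S.
\]
By induction, $\rho(N_1\cap\cdots\cap N_m)\supset S$. The elements of this
intersection fix $K\U_{v^1}\cdots\U_{v^m}$ pointwise.
\end{proof}

\section{Transverse foliations do not ramify}
\label{sec:transverse}

A solution of a linear differential equation of first order can be singular
only along characteristic hypersurfaces. We need an algebraic form of this
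classical principle, valid for first integrals which have no analytic
continuation.

\begin{definition}
\label{def:stable}
A \emph{stable ring} of a differential field $K\subset\U$ is a regular
local ring $R\supset\C$ with fraction field $K$ such that
$\partial_iR\subset R$ for all $i$. By \emph{parameters} of $R$ we mean a
minimal system of generators $\pi_1,\ldots,\pi_s$ of its maximal ideal.

A tuple $v$ in $R$ is \emph{transverse} to $R$ if there are vector fields
$X_1,\ldots,X_s$ over $R$ which annihilate $v$ and for which
$\det(X_i\pi_j)$ is a unit of $R$.
\end{definition}

\begin{proposition}
\label{prop:extension}
Let $R$ be a stable ring of $K$, with maximal ideal $\mm$, residue field
$k$, and parameters $\pi_1,\ldots,\pi_s$. Let $v$ be transverse to $R$.
Then $K_v\subset R$, and the ring $k\otimes_{K_v}\U_v$ is reduced. For each
of its minimal primes, the localization of $R\otimes_{K_v}\U_v$ at the
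corresponding prime is a stable ring of $K\U_v$. It contains $R$ and
$\U_v$, and has the same parameters $\pi_1,\ldots,\pi_s$.
\end{proposition}

\begin{proof}
After taking linear combinations, we may assume that
$X_i\pi_j=\delta_{ij}$. We claim that no nonzero ideal $I\subset\mm$ is
preserved by all the $X_i$. Choose $g\in I$ of least $\mm$-adic order
$e\geq1$. Write $g=G(\pi)$, where $G$ is a form of degree $e$ over $R$
whose reduction modulo $\mm$ is nonzero. Then
\[
   X_i(g)\equiv\frac{\partial G}{\partial\pi_i}(\pi)\pmod{\mm^e}.
\]
For some $i$, the right-hand side has order $e-1$, so $X_i(g)\notin I$.
This proves the claim.

For $c\in K_v$, the ideal $\{g\in R\mid gc\in R\}$ is nonzero and is
preserved by the $X_i$. It is therefore equal to $R$, and $c\in R$.

By Lemma~\ref{lem:first-integrals}(i), the ring $A=R\otimes_{K_v}\U_v$ is a
subring of $\U$ with fraction field $K\U_v$. It is preserved by the
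derivations, by Lemma~\ref{lem:first-integrals}(ii) and because
$\partial_iv_k\in R$. The same then holds for its localizations. The ring
$A/\mm A=k\otimes_{K_v}\U_v$ is a tensor product of fields of
characteristic zero, so it is nonzero and reduced. If $\pp$ is a minimal
prime over $\mm A$, it follows that $A_\pp$ has maximal ideal $\mm A_\pp$.

It remains to check that $A_\pp$ is regular of dimension $s$. Let
$F\subset\U_v$ be a finitely generated extension of $K_v$. The ring
$R\otimes_{K_v}F$ is Noetherian, and $A$ is flat over it, so $\pp$
contracts to a minimal prime over $\mm$. The localization at this
contraction is a Noetherian local ring whose maximal ideal is generated by
$\mm$. These localizations have flat transition maps, and their union is
$A_\pp$. A filtered union of Noetherian local rings along flat local maps,
each carrying the maximal ideal to a generating set of the next one, is
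Noetherian \cite[Chapter~0, Lemme~10.3.1.3]{EGAIII}. Finally, $A_\pp$ is
flat over $R$ and its closed fibre is a field. Hence it has dimension $s$,
and it is regular with parameters $\pi_1,\ldots,\pi_s$.
\end{proof}

\begin{remark}
\label{rmk:iterate}
A tuple transverse to $R$ is transverse to each of the new rings, with the
same vector fields. Thus, if $v^1,\ldots,v^m$ are transverse to $R$, then
$K\U_{v^1}\cdots\U_{v^m}$ has a stable ring which contains $R$ and has the
same parameters.
\end{remark}

A stable ring of dimension one is a discrete valuation ring. We write
$\ord$ for its valuation.

\begin{lemma}
\label{lem:order}
Let $R$ be a stable ring of $K$ with a single parameter $\pi$, and let $X$
be a vector field over $R$ such that $X(\pi)$ is a unit. If $g\in K^*$ and
$\ord g\neq0$, then $\ord X(g)=\ord g-1$. Moreover, no $g\in K$ satisfies
$\ord X(g)=-1$.
\end{lemma}

\begin{proof}
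Write $g=u\pi^e$ with $u$ a unit. Then
$X(g)=\pi^{e-1}\bigl(euX(\pi)+\pi X(u)\bigr)$. This has order $e-1$ if
$e\neq0$, and belongs to $R$ if $e=0$.
\end{proof}

\section{The general equation}
\label{sec:general}

In this section $P=T^n+x_1T^{n-1}+\cdots+x_n$, with
$n\geq\max(5,2d+2)$. Let $B$ be the compositum of the fields $\U_{x_I}$,
where $x_I$ runs through the $d$-tuples of distinct coordinates. It is a
differential field containing $\C(x)$. As in \cite{BuhlerReichstein1997},
the obstruction comes from a group generated by disjoint transpositions.

\begin{proposition}
\label{prop:general}
For every $d$-tuple $v$ in $B$, we have $\Gal(P/B\U_v)\supset A_n$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:galois}(i), this group is subnormal in $S_n$. Since
$n\geq5$, it is enough to show that $P$ does not split over $B\U_v$.

Let $t_1,\ldots,t_n\in\U$ be the roots of $P$. For $1\leq i\leq d+1$, set
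\[
   s_i=\frac{t_{2i-1}+t_{2i}}2,\qquad
   \pi_i=\frac{(t_{2i-1}-t_{2i})^2}4,
\]
so that
\[
   P=\prod_{i=1}^{d+1}\bigl((T-s_i)^2-\pi_i\bigr)\prod_{l>2d+2}(T-t_l).
\]
Let $R$ be the localization of the polynomial ring in the $s_i$, the
$\pi_i$ and the remaining $t_l$ at the ideal
$(\pi_1,\ldots,\pi_{d+1})$. Let $\mm$ be its maximal ideal and $K$ its
fraction field. The Jacobian determinant of $x$ with respect to these
variables is a nonzero constant times the product of the resultants of the
pairs of factors. This is a unit of $R$, so $R$ is a stable ring of $K$.

Write $P=Q_i\cdot\bigl((T-s_i)^2-\pi_i\bigr)$. Applying $\partial_j$ to the
coefficients and setting $T=s_i$ gives
\[
   s_i^{\,n-j}\equiv-Q_i(s_i)\,\partial_j\pi_i\pmod{\mm}.
\]
The $Q_i(s_i)$ are units, and so are all maximal minors of the matrix
$(s_i^{\,n-j})$. Since $n-d\geq d+1$, every $x_I$ is annihilated by $d+1$
coordinate vector fields, and is therefore transverse to $R$. By
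Remark~\ref{rmk:iterate}, the field $B'=KB$ has a stable ring $R'\supset R$
with parameters $\pi_1,\ldots,\pi_{d+1}$.

Choose vector fields $X_j$ over $R$ with $X_j\pi_i=\delta_{ij}$, and set
$D_j=\pi_jX_j$. By Cohen's theorem, the completion of $R'$ is a power series
ring $k'[[\pi_1,\ldots,\pi_{d+1}]]$. Taking the lexicographically least
exponent of a series defines a valuation
$\nu=(\nu_1,\ldots,\nu_{d+1})$ on $B'$, with values in $\Z^{d+1}$. For
$u\in k'$ we have
\[
   D_j(u\pi^\mu)=\bigl(\mu_ju+\pi_jX_j(u)\bigr)\pi^\mu.
\]
It follows that
\begin{equation}
\label{eq:log-derivative}
   \nu\Bigl(\frac{D_j(g)}g-\nu_j(g)\Bigr)>0
\end{equation}
for all nonzero $g\in R'$, and hence, by taking quotients, for all nonzero
$g\in B'$.

Suppose that $P$ splits over $B\U_v$. Then each $\pi_i$ is a square in
$B'\U_v$. By Corollary~\ref{cor:galois}(ii), we can write $\pi_i=e_i^2c_i$
with $e_i\in B'$ and $c_i\in B'_v$. The integer matrix $(\nu_j(c_i))$ is
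congruent to the identity modulo $2$, so its determinant is nonzero. By
\eqref{eq:log-derivative}, the matrix $(D_j(c_i)/c_i)$ is invertible. Thus
$\dd c_1,\ldots,\dd c_{d+1}$ are linearly independent. This is impossible,
since they lie in the span of $\dd v_1,\ldots,\dd v_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $f$ is obtained from $h_1(v^1),\ldots,h_m(v^m)$, and take
Taylor series at a point. The tuples $v^j$ lie in $B$. Let $K\subset B$ be
the differential field which they generate over $\C(x)$; it is small. By
Proposition~\ref{prop:general}, each group $\Gal(P/K\U_{v^j})$ contains
$A_n$. By Proposition~\ref{prop:one-term}, so does the Galois group of $P$
over $K\U_{v^1}\cdots\U_{v^m}$. This field contains all the $h_j(v^j)$, by
\eqref{eq:chain}, and we contradict Lemma~\ref{lem:last-step}.
\end{proof}

\section{Superpositions of arbitrary depth}
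\label{sec:depth}

Liouville showed that iterated logarithms cannot be expressed with fewer
layers of elementary functions; see \cite{Ritt1948}. With
Proposition~\ref{prop:extension}, we obtain a similar conclusion when the
layers consist of arbitrary functions of $n-1$ variables.

Fix $p\in(1,\infty)^n$, and let $\Cst$ be the field of constants of $\U$.
Let $K_0$ be the algebraic closure of $\Cst(x)$. Let $K_{r+1}$ be the
algebraic closure of the compositum of $K_r$ and all the $\U_v$, where $v$
is an $(n-1)$-tuple in $K_r$. These are differential fields.

\begin{lemma}
\label{lem:depth-field}
A function of depth at most $r$ near $p$ has its Taylor series in $K_r$.
\end{lemma}

\begin{proof}
An analytic algebraic function $A(u)$ is locally a component of an analytic
solution $Y(u)$ of a square polynomial system $G(u,Y)=0$ for which
$\partial G/\partial Y$ is invertible; this is the Artin--Mazur description
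of Nash functions \cite[Section~8.4]{BochnakCosteRoy1998}. If $g$ is a
tuple of smooth functions, the Taylor series of $Y(g)$ is then a
nondegenerate solution of a polynomial system over the field generated by
$\C$ and the Taylor series of $g$. Hence it is algebraic over that field.
The lemma follows from this and \eqref{eq:chain}, by induction on $r$.
\end{proof}

For $r\geq1$, set $y_{r,l}=\log w_{r-1,l}$. By \eqref{eq:iterates},
\[
   w_{r,l}=1+\sum_{j=1}^n(1+\delta_{jl})\,y_{r,j}^2.
\]
The functions $y_{r,l}$ are positive on $(1,\infty)^n$, and the matrix
$(1+\delta_{jl})$ is invertible. By induction,
$\dd y_{r,1},\ldots,\dd y_{r,n}$ are linearly independent at every point.
We have $w_{r,l}\in K_r$, and so $\partial_iy_{r+1,l}\in K_r$.

We use the Kolchin--Ostrowski theorem \cite{Kolchin1968} in the following
form. Let $K\subset\U$ be a differential field containing $\Cst$, and let
$y_1,\ldots,y_n\in\U$ have all their first derivatives in $K$. If the $y_l$
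are algebraically dependent over $K$, then a nontrivial $\Cst$-linear
combination of them belongs to $K$.

\begin{proposition}
\label{prop:independent}
For every $r\geq0$, the elements $y_{r+1,1},\ldots,y_{r+1,n}$ are
algebraically independent over $K_r$.
\end{proposition}

\begin{proof}
We argue by induction on $r$. If the statement fails, there are $g\in K_r$
and constants $c_l\in\Cst$, not all zero, such that
\begin{equation}
\label{eq:exact}
   \dd g=\sum_lc_l\,\frac{\dd w_{r,l}}{w_{r,l}}.
\end{equation}
Fix $l$ with $c_l\neq0$. If $r=0$, replacing $g$ by its normalized trace
gives $g\in\Cst(x)$ with $\partial_lg=c_l/x_l$, which is impossible.

Let $r\geq1$, and write $K=K_{r-1}$, $y_j=y_{r,j}$ and $\pi=w_{r,l}$. By
induction, $K[y]$ is a polynomial ring, and it is preserved by the
derivations. Since $n\geq2$, the quadratic polynomials
$w_{r,1},\ldots,w_{r,n}$ are irreducible and pairwise nonproportional. Thus
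$R=K[y]_{(\pi)}$ is a stable ring with parameter $\pi$, in which the other
$w_{r,j}$ are units. For every nonzero vector field $X$ over $K$,
\[
   X(\pi)=2\sum_j(1+\delta_{jl})\,X(y_j)\,y_j
\]
is a nonzero linear form in $y$ with coefficients in $K$. It is therefore a
unit of $R$. Consequently every $(n-1)$-tuple in $K$ is transverse to $R$.

The element $g$ is algebraic over a field
$M=K(y)\U_{v^1}\cdots\U_{v^m}$, where the $v^j$ are $(n-1)$-tuples in $K$.
The right-hand side of \eqref{eq:exact} has entries in $M$. Taking the
normalized trace, we may assume that $g\in M$. By
Remark~\ref{rmk:iterate}, the field $M$ has a stable ring containing $R$
with parameter $\pi$. In this ring $\partial_1\pi$ is a unit, and
\eqref{eq:exact} gives $\ord(\partial_1g)=-1$. This contradicts
Lemma~\ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The function $w_{r+1,1}$ is a nonconstant polynomial in the $y_{r+1,l}$. By
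Proposition~\ref{prop:independent}, it does not belong to $K_r$. Since $p$
was arbitrary, Lemma~\ref{lem:depth-field} gives the result.
\end{proof}

\section{The discriminant of Hilbert's equation}
\label{sec:discriminant}

We now take $n=3$ and $P=T^7+x_3T^3+x_2T^2+x_1T+1$, and denote the
discriminant of $P$ by $\Delta$. Let $E_i\subset\U$ be the kernel of
$\partial_i$. It is a differential field, and it equals $\U_v$ for the pair
$v$ of coordinates other than $x_i$.

\begin{convention}
\label{conv:abc}
Fix an ordering $(a,b,c)$ of $\{1,2,3\}$, and write
$(x,y,z)=(x_a,x_b,x_c)$. Then
\[
   P=T^7+xT^a+yT^b+zT^c+1.
\]
The field $E_c$ consists of the functions of $(x,y)$, and $E_a$ of the
functions of $(y,z)$. Their intersection $\kappa=\U_y$ is algebraically
closed, and $x,z$ are algebraically independent over it. We set
$B=E_aE_c$.
\end{convention}

\subsection{A parametrization}

Let $\tau$ be an indeterminate over $\kappa$. Solving the equations
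$P(\tau)=P'(\tau)=0$ for $x$ and $z$ gives $x=\xi(\tau)$ and
$z=\zeta(\tau)$, where
\begin{equation}
\label{eq:parametrization}
\begin{aligned}
   \xi(\tau)&=\frac{(7-c)\tau^7+(b-c)y\tau^b-c}{(c-a)\,\tau^a},\\
   \zeta(\tau)&=\frac{(7-a)\tau^7+(b-a)y\tau^b-a}{(a-c)\,\tau^c}.
\end{aligned}
\end{equation}
Let $R$ be the localization of $\kappa[x,z]$ at the ideal of the curve
parametrized by $(\xi,\zeta)$. It is a stable ring of $\kappa(x,z)$, of
dimension one.

\begin{lemma}
\label{lem:discriminant}
The ring $R$ has parameter $\Delta$ and residue field $\kappa(\tau)$. There
is $\mu\in\kappa(\tau)^*$ such that $\partial_i\Delta$ has residue
$\mu\tau^i$ for $i=1,2,3$. Moreover, $\Gal(P/\kappa(x,z))=S_7$.
\end{lemma}

\begin{proof}
Let $P_\tau\in\kappa(\tau)[T]$ be the reduction of $P$. If $\sigma$ is a
multiple root of $P_\tau$, then $\sigma\neq0$, and differentiating
$P_\tau(\sigma)=0$ with respect to $\tau$ gives
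\[
   \xi'(\tau)\sigma^a+\zeta'(\tau)\sigma^c=0.
\]
This applies in particular to $\sigma=\tau$. Hence
$\sigma^{c-a}=\tau^{c-a}$, and $\sigma=\pm\tau$. We also have
$\xi(\sigma)=\xi(\tau)$. The function $\xi$ is not even, because its
extreme exponents $7-a$ and $-a$ have different parities. Thus $\tau$ is
the only multiple root. It is therefore rational in the coefficients, and
the residue field of $R$ is $\kappa(\tau)$. Differentiating
$P_\tau'(\tau)=0$ gives
\[
   \tau P_\tau''(\tau)=(c-a)\,\xi'(\tau)\,\tau^a\neq0,
\]
so $\tau$ has multiplicity exactly two.

Up to a nonzero constant, $\Delta$ is the product of the critical values of
$P$. Exactly one of them vanishes at $P_\tau$. It comes from the
nondegenerate critical point $\tau$, so its derivative with respect to
$x_i$ is $\tau^i$. This gives the residues of the $\partial_i\Delta$. Since
they are nonzero, $\Delta$ has order one in $R$.

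The polynomial $P$ is irreducible over $\kappa(x,z)$, being linear in $x$
with coprime coefficients. An inertia group above $R$ is nontrivial, since
$\ord\Delta=1$, and it can only exchange the two roots reducing to $\tau$.
A transitive group of prime degree which contains a transposition is the
full symmetric group.
\end{proof}

\subsection{A functional equation}

\begin{lemma}
\label{lem:functional}
Let $\alpha$ and $\gamma$ be rational functions of one variable over
$\kappa$, and let $\beta\in\kappa$. If
\begin{equation}
\label{eq:functional}
   \alpha(\xi(\tau))\,\tau^a+\beta\,\tau^b+\gamma(\zeta(\tau))\,\tau^c=0,
\end{equation}
then $\alpha=\beta=\gamma=0$.
\end{lemma}

\begin{proof}
We first show that $\alpha$ and $\gamma$ are polynomials. Let $D$ and $D'$
be their divisors of finite poles. The functions $\xi$ and $\zeta$ have
degree seven, and their poles are exactly $0$ and $\infty$. Comparing the
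poles of \eqref{eq:functional} on $\kappa^*$, we get
$\xi^*D=\zeta^*D'$. In particular, $D$ and $D'$ have the same degree $N$.
By \eqref{eq:parametrization}, the product of the seven points of a finite
fibre of $\xi$, counted with multiplicity, is $c/(7-c)$. For $\zeta$ the
product is $a/(7-a)$. Hence
\[
   \Bigl(\frac c{7-c}\Bigr)^N=\Bigl(\frac a{7-a}\Bigr)^N.
\]
The two fractions are distinct positive rational numbers, so $N=0$.

Suppose that $\alpha$ has degree $e\geq1$. The first term of
\eqref{eq:functional} is then a Laurent polynomial with extreme exponents
\[
   -a(e-1)\leq0\qquad\text{and}\qquad 7+(7-a)(e-1)\geq7.
\]
Since $1\leq b,c\leq3$, both extreme monomials must cancel against the
third term, and $\gamma$ has degree $e'\geq1$. Thus
\[
   a(e-1)=c(e'-1),\qquad (7-a)(e-1)=(7-c)(e'-1).
\]
Adding these equations gives $e=e'$, and then $e=e'=1$. Let $\alpha_1$ and
$\gamma_1$ be the leading coefficients. The coefficients of $\tau^7$ and of
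$\tau^0$ in \eqref{eq:functional} give
\[
   (7-c)\alpha_1=(7-a)\gamma_1,\qquad c\,\alpha_1=a\,\gamma_1.
\]
This forces $a=c$, a contradiction. So $\alpha$ is constant, and by
symmetry so is $\gamma$. The monomials $\tau^a,\tau^b,\tau^c$ are linearly
independent over $\kappa$, and the lemma follows.
\end{proof}

\subsection{The foliation of a binary term}

An inner function may itself be a branch of the surface $\Delta=0$. Over
$B$ the discriminant breaks into several components, and the foliation of a
binary term can be tangent to some of them. The next lemma shows that it
cannot be tangent to all.

\begin{lemma}
\label{lem:good-component}
Let $X=\alpha\partial_a+\beta\partial_b+\gamma\partial_c$ be a nonzero
vector field with $\alpha\in E_c$, $\beta\in\kappa$ and $\gamma\in E_a$.
Then $B$ has a stable ring with parameter $\Delta$ which contains $E_a$ and
$E_c$, and in which $X(\Delta)$ is a unit.
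\end{lemma}

\begin{proof}
Assume that no such ring exists. By Lemma~\ref{lem:discriminant}, the
vector fields $\partial_c$ and $\partial_a$ show that $(x,y)$ and $(y,z)$
are transverse to $R$. Proposition~\ref{prop:extension}, applied to
$(x,y)$, gives a stable ring $R_1$ of $E_c(z)$ which contains $R$ and $E_c$
and has parameter $\Delta$. Let $k_1\supset\kappa(\tau)$ be its residue
field.

The element $z$ is transcendental over $E_c$, and $\partial_a$ acts on
$E_c(z)$ through the coefficients. Hence $E_c(z)\cap E_a=\kappa(z)$. Apply
Proposition~\ref{prop:extension} to $R_1$ and $(y,z)$. Every minimal prime
of the reduced ring $k_1\otimes_{\kappa(z)}E_a$ gives a stable ring of $B$
which contains $E_a$ and $E_c$ and has parameter $\Delta$. By assumption,
the class of $X(\Delta)$ lies in all these primes, so it is zero. Dividing
by $\mu$, we obtain
\begin{equation}
\label{eq:tensor}
   (\alpha\tau^a+\beta\tau^b)\otimes1+\tau^c\otimes\gamma=0
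   \qquad\text{in }k_1\otimes_{\kappa(z)}E_a.
\end{equation}
Therefore $1$ and $\gamma$ are linearly dependent over $\kappa(z)$, that
is, $\gamma\in\kappa(z)$.

Exchanging the roles of $a$ and $c$ gives $\alpha\in\kappa(x)$. Now
\eqref{eq:tensor} is the identity \eqref{eq:functional} in $\kappa(\tau)$.
By Lemma~\ref{lem:functional} we have $X=0$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:septic-term}
Let $v$ be a pair of coordinates, or a pair of elements of $E_a\cup E_c$.
Then $\Gal(P/B\U_v)=S_7$.
\end{proposition}

\begin{proof}
We first find a vector field $X$ as in Lemma~\ref{lem:good-component} which
annihilates $v$. If some $\partial_i$ annihilates $v$, take
$X=\partial_i$. Otherwise, after reordering, $v=(\varphi,\psi)$ with
$\varphi\in E_c$, $\psi\in E_a$, $\partial_a\varphi\neq0$ and
$\partial_c\psi\neq0$. Then take
\[
   X=-\frac{\partial_b\varphi}{\partial_a\varphi}\,\partial_a+\partial_b
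     -\frac{\partial_b\psi}{\partial_c\psi}\,\partial_c.
\]

Suppose that $\Delta$ is a square in $B\U_v$. By
Corollary~\ref{cor:galois}(ii), we have $\Delta=e^2g$ with $e,g\in B^*$ and
$X(g)=0$. In the ring given by Lemma~\ref{lem:good-component}, the order of
$g$ is odd. Lemma~\ref{lem:order} then gives $X(g)\neq0$, a contradiction.

Thus $\Gal(P/B\U_v)$ is not contained in $A_7$. It is subnormal in $S_7$,
by Lemma~\ref{lem:discriminant} and Corollary~\ref{cor:galois}(i) applied
to the tower
\[
   \kappa(x,z)\subset E_c(z)\subset B\subset B\U_v.
\]
The only subnormal subgroups of $S_7$ are $1$, $A_7$ and $S_7$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We keep the notation $P$ and $E_i$ of Section~\ref{sec:discriminant}.
Theorem~\ref{thm:main} is a consequence of the following restatement in
terms of fields.

\begin{theorem}
\label{thm:fields}
Let $v^1,\ldots,v^m$ be pairs of elements of $E_1\cup E_2\cup E_3$, and let
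$K$ be the differential field which they generate over
$\C(x_1,x_2,x_3)$. Then
\[
   \Gal\bigl(P/K\U_{v^1}\cdots\U_{v^m}\bigr)\supset A_7.
\]
\end{theorem}

\begin{proof}
Fix $j$, and let $K^j$ be the differential field generated by $v^j$ over
$\C(x_1,x_2,x_3)$. It is small. Choose the ordering in
Convention~\ref{conv:abc} so that the entries of $v^j$ lie in
$E_a\cup E_c$. Then $K^j\subset B$. By
Proposition~\ref{prop:septic-term}, the Galois group of $P$ is $S_7$ over
each of the four fields
\[
   K^jE_1,\qquad K^jE_2,\qquad K^jE_3,\qquad K^j\U_{v^j}.
\]
By Proposition~\ref{prop:one-term}, applied over $K^j$, the Galois group of
$P$ over their compositum contains $A_7$. This compositum contains
$K\U_{v^j}$, because $K\subset E_1E_2E_3$. Hence
\[
   \Gal(P/K\U_{v^j})\supset A_7\qquad\text{for every }j.
\]
A second application of Proposition~\ref{prop:one-term}, now over the small
field $K$, proves the theorem.
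\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ has a representation as in (i) or (ii), with binary terms
$h_j(\varphi_j,\psi_j)$ for $1\leq j\leq m$. In case (i), choose the point
$p$ given by Proposition~\ref{prop:continuous}. In case (ii), choose any
point. Each inner function omits one coordinate, so its Taylor series lies
in $E_1\cup E_2\cup E_3$. Set $v^j=(\varphi_j,\psi_j)$, and let
$M=K\U_{v^1}\cdots\U_{v^m}$ be the field of Theorem~\ref{thm:fields}. Then
$\Gal(P/M)\supset A_7$.

In case (i), the Taylor series of $f$ is a root of $P$ in $M$. This is
impossible, since $A_7$ fixes no root. In case (ii), the Taylor series of
all the terms lie in $M$ by \eqref{eq:chain}, and we contradict
Lemma~\ref{lem:last-step}.
\end{proof}

\begin{remark}
\label{rmk:limit}
The proof uses the fact that no binary term has the whole discriminant as a
union of leaves. This fails if arithmetic operations are allowed before the
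outer functions, or if enough further layers are allowed, since $\Delta$
itself can then be an argument. A proof of Hilbert's conjecture for all
smooth superpositions would need an obstruction which survives the
extraction of roots of $\Delta$ inside the formula.
\end{remark}

\end{document}
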